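# VASSILIEV INVARIANTS AND ALTERNATING KNOTS OF GIVEN UNKNOTTING NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjugating a row of crossings by alternating braids, we show that the Vassiliev invariants of degree at most $n$ of any knot are realized by prime alternating knots of every unknotting number $u\ge n/2$. Stoimenow proved this for $u$ beyond an unspecified bound depending on both $n$ and the knot. For the 4-genus and the slicing number we obtain all positive values. We also show that the number of $n$-trivial rational knots of at most $c$ crossings is $2^c$ up to a polynomial factor.

## 1. Introduction

Two knots are called *$n$-similar*, written $K\sim_nK'$, if all their Vassiliev invariants of degree at most $n$, with values in any abelian group, coincide. Stanford [S1] showed that every $n$-similarity class contains prime alternating knots. Ohyama, Taniyama and Yamada [OTY] showed that it contains knots of unknotting number one.

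Stoimenow [St1, theorem 1.2] realized every unknotting number $u\ge1$ in the class of $K$ by a prime knot, and all sufficiently large $u$ by a prime alternating one. He asked whether alternation can always be achieved. His method inserts a rational tangle at each crossing that spoils alternation, so it gives no bound on $u$ that is uniform in $K$. We give a linear bound in which $K$ does not occur. Write $\sigma$ for the signature and $g_s$ for the 4-genus.

**Theorem 1.1.** Let $K$ be a knot and let $n,u$ be positive integers with $u\ge n/2$. Then there are infinitely many prime alternating knots $K'\sim_nK$ with
$$u(K')=g_s(K')=|\sigma(K')|/2=u.$$
They can be chosen to be hyperbolic, and to be unknotted by $u$ crossing changes in a reduced alternating diagram.

We do not settle the range $1\le u<n/2$; see section 5. The four-dimensional form of the problem, however, can be solved completely. By Ng [N] (see also [ST, theorem D]), the Arf invariant is the only relation between $n$-similarity and concordance. Her examples are connected sums. The statement remains true among prime alternating knots.

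**Theorem 1.2.** Let $J$ be a prime alternating knot or the unknot, and let $K$ be a knot with $\operatorname{Arf}(K)=\operatorname{Arf}(J)$. Then for every $n$ there are infinitely many hyperbolic alternating knots $K'\sim_nK$ concordant to $J$.

The *slicing number* is the least number of crossing changes needed to make a knot slice.

**Corollary 1.1.** For every knot $K$, every $n$ and every $u\ge1$ there are infinitely many hyperbolic alternating knots $K'\sim_nK$ whose slicing number and 4-genus both equal $u$. For $u=0$ and $n\ge2$ this holds if and only if $\operatorname{Arf}(K)=0$.

In [St1] alternating knots are obtained only for large 4-genus. For related realization results on Tristram–Levine signatures see [St2].

Our last result concerns enumeration. A knot is *$n$-trivial* if it is $n$-similar to the unknot. In [St1] the number of $n$-trivial rational knots of at most $c$ crossings is bounded below by $C^{(\ln c)^2}$. There are fewer than $2^c$ rational knots of at most $c$ crossings altogether [ES], so the base in the following estimate is optimal.

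**Theorem 1.3.** For every $n$ there is a $d$ with the following property. If $K$ is a rational knot or the unknot, then for all large $c$ at least $2^c/c^d$ rational knots of at most $c$ crossings are $n$-similar to $K$.

Section 2 treats alternating braids and proves theorem 1.3. In section 3 we build two families of knots, and in section 4 we show that they take all the required values of Vassiliev invariants. Section 5 discusses what is left.

Several ingredients have predecessors. The use of pure braid commutators and tree diagrams is due to Stanford [S1] and Ng–Stanford [NS]. On three strands, our first family has the symmetric form that Kanenobu and Murakami [KM] found for rational knots of unknotting number one, and conjugation by one generator is a tongue move [T]. Ribbon disks for alternating knots are obtained from nonalternating crossings of unlink diagrams by Owens and Swenton [OS], and our second family is of this kind.

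## 2. Alternating braids

Braids are read from top to bottom. Let $B_k$ and $P_k$ be the braid group and the pure braid group on $k\ge 3$ strands. Let $\gamma_jP_k$ be the lower central series, with $\gamma_1P_k=P_k$. We use the following result.

**Theorem 2.1** (Stanford [S1]). Inserting an element of $\gamma_{n+1}P_k$ into $k$ parallel, arbitrarily oriented strands of a knot produces an $n$-similar knot.

Number the strand positions $1,\dots,k$ from the left. Let $e_i$ be the crossing of positions $i$ and $i+1$ in which the strand descending from the even position passes over. With a suitable convention for Artin's generators, $e_i=\sigma_i$ for odd $i$ and $e_i=\sigma_i^{-1}$ for even $i$. An *alternating word* is a word in the $e_i$ without inverses.

The next statement is in the spirit of Stanford's construction of alternating knots. We include a short proof.

**Proposition 2.1.** Let $n\ge1$. Every element of $B_k$ is congruent modulo $\gamma_{n+1}P_k$ to an alternating word. This word can be required to begin with any given alternating word.

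**Proof.** It suffices to represent each $e_i^{-1}$ by an alternating word. The alternating words then fill the quotient group, and both claims follow.

First let $k=3$. Put $a=\sigma_1$, $b=\sigma_2^{-1}$, $\delta=\sigma_1\sigma_2$ and $\Delta=\sigma_1\sigma_2\sigma_1$. For an alternating word $w$, let $w^*$ be $w$ read backwards with $a$ and $b$ interchanged. As braids,
$$w^*=\Delta w^{-1}\Delta^{-1}.\tag{1}$$

The group $B_3/\langle\Delta^2\rangle$ is the free product $\mathbb Z_2*\mathbb Z_3$ generated by $\Delta$ and $\delta$, and in it $a=\delta^{-1}\Delta$ and $b=\delta\Delta$. By cyclic reduction, every element of infinite order is therefore conjugate to a nonempty alternating word.

The free group $\langle\sigma_1^2,\sigma_2^2\rangle$ embeds in this quotient. Apply the preceding observation to a nontrivial element of its $(n+1)$-st lower central subgroup. We obtain a nonempty alternating word $w=\Delta^{2s}g$ with $s\in\mathbb Z$ and $g\in\gamma_{n+1}P_3$. By (1),
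$$ww^*=g\cdot\Delta g^{-1}\Delta^{-1}\in\gamma_{n+1}P_3 .$$
The word $ww^*$ contains both letters. Writing it as $xay$ gives $a^{-1}\equiv yx$, and $b^{-1}$ is treated in the same way.

For general $k$, use the homomorphisms $B_3\to B_k$ given by $a\mapsto e_i$, $b\mapsto e_{i+1}$. They carry $P_3$ into $P_k$. $\square$

**Proof of theorem 1.3.** For $w\in B_3$, let $\overline w$ be the plat closure of $w$ with a fourth strand added on the left. Then $K=\overline{w_0}$ for some $w_0\in B_3$.

An alternating word $a^{c_1}b^{c_2}\cdots a^{c_r}$, with $r$ odd and all $c_i>0$, closes to the rational link with Conway notation $(c_1,\dots,c_r)$. A rational number $\ge1$ has exactly one positive continued fraction expansion of odd length. By Schubert's classification [Sch], at most four such words therefore give the same knot up to mirror image.

The group $Q=B_3/\gamma_{n+1}P_3$ is finitely generated and virtually nilpotent, so it has polynomial growth [W]. Thus the $2^L$ alternating words of length $L$ take at most $CL^{d_0}$ values in $Q$, where $C$ and $d_0$ depend only on $n$. By the Cauchy–Schwarz inequality, at least $4^L/(CL^{d_0})$ pairs $(w_1,w_2)$ of such words satisfy $w_1=w_2$ in $Q$.

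Fix alternating words $x$ and $y$ representing $\Delta^{-1}$ and $\Delta a^{-1}w_0a^{-1}$ in $Q$. By (1), for each of our pairs the word
$$a\,w_1\,x\,w_2^*\,y\,a$$
equals $w_0$ in $Q$. By theorem 2.1 its closure is a knot $n$-similar to $K$. These words are distinct, and their length is $2L$ plus a constant. Take $L$ maximal such that this length is at most $c$, and put $d=d_0+1$. $\square$

## 3. Constructing knots

From now on $k=2m+1$ with $m\ge1$. Take $k$ vertical strands and a horizontal arc $A$ crossing each of them once, from left to right. We define three tangles.

- In $X^-$, the arc $A$ passes over all strands.
- In $X^+$, it passes over the odd strands and under the even ones.
- In $X^0$, it passes over the odd strands, and its $m$ crossings with the even strands are smoothed. Each smoothing joins the left end to the upper end, and the lower end to the right end.

We write $\beta X\beta'$ for $X$ with the braid $\beta$ above it and $\beta'$ below it. Braids slide under $A$ in $X^-$, so
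$$\beta X^-=X^-\beta.\tag{2}$$

```
      .-------------------.
      |   .---.   .---.   |          .---.   .---.   |
      |   |   |   |   |   |          |   |   |   |   |
    [       beta        ] |        [       beta        ]
      |   |   |   |   |   |          |   |   |   |   |
  .-[        X+         ]-'     ---[        X0         ]---
  |   |   |   |   |   |              |   |   |   |   |
  | [      beta^-1      ]          [      beta^-1      ]
  |   |   |   |   |   |              |   |   |   |   |
  |   '---'   '---'   |              '---'   '---'   |
  '-------------------'
```
*Figure 1: The knot $M(\beta)$ and the tangle defining $J(\beta)$, for $m=2$.*

**The knots $M(\beta)$.** For $\beta\in P_k$, close up $\beta X^+\beta^{-1}$ without further crossings, as on the left of figure 1. Join positions $2i,2i+1$ at the top and positions $2i-1,2i$ at the bottom, for $1\le i\le m$. Then join the bottom of position $k$ to the left end of $A$, and the right end of $A$ to the top of position $1$.

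The resulting knot $M(\beta)$ runs through the strands $1,2,\dots,k$ in this order, and then through $A$. Odd strands point down and even strands point up. The diagram $M(1)$ is the standard diagram of a $(2,k)$-torus knot.

**The knots $J(\beta)$.** Let $J$ be as in theorem 1.2. If $J$ is nontrivial, choose a crossing of a reduced alternating diagram of $J$. Such a diagram is prime. Draw the crossing with its overpass running from left to right. If $J$ is trivial, use a one-crossing diagram, drawn in the same way, with its lobes to the northeast and southwest.

For $\beta\in P_k$, take $\beta X^0\beta^{-1}$ and join positions $2i-1,2i$ both at the top and at the bottom, for $1\le i\le m$. Substitute this tangle for the chosen crossing, and call the result $J(\beta)$.

This is a knot. Entering the tangle from the left, it traverses, for $i=1,\dots,m$ in turn, the half strands
$$\text{upper }2i,\quad\text{upper }2i-1,\quad\text{lower }2i-1,\quad\text{lower }2i.\tag{3}$$

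**Lemma 3.1.** The knot $M(\beta)$ is unknotted by switching the $m$ crossings of $A$ with the even strands. The knot $J(\beta)$ is concordant to $J$.

**Proof.** The switches replace $X^+$ by $X^-$, and by (2) the two braids then cancel. What remains is an arc without self-crossings, closed up by an arc lying above it. This is the unknot.

If in $J(\beta)$ we use $X^-$ in place of $X^0$, then (2) gives the split union of $J$ and a trivial link of $m$ components. We recover $J(\beta)$ by the oriented smoothing of one crossing between $J$ and each of these components. Each smoothing is a band move joining two different components. So $m$ births followed by these $m$ saddles form an annulus from $J$ to $J(\beta)$. $\square$

For a word $w$ we always draw $w^{-1}$ as the reflection of $w$ in the line of $A$, with overpasses remaining overpasses.

**Lemma 3.2.** Let $w$ be an alternating word representing a pure braid. Then the diagrams $M(w)$ and $J(w)$ are alternating, and $|\sigma(M(w))|=2m$.

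**Proof.** In the upper half of $wX^+w^{-1}$, an edge between two crossings descends from an overcrossing to an undercrossing if its position is odd. It descends from an undercrossing to an overcrossing if its position is even. By reflection the edges of the lower half alternate too, and so do those of $A$.

Entering this tangle at an odd position, from above or below, one first passes under. Entering at an even position, or at either end of $A$, one first passes over. All closing arcs in figure 1 join ends of opposite kinds, so $M(w)$ is alternating. The four ends of the second tangle are of the same kinds as those of the crossing it replaces. Smoothing preserves alternation, so $J(w)$ is alternating as well.

For an alternating knot diagram, the Gordon–Litherland formula [GL] reads $\sigma=f-1-c_+$. Here $c_+$ is the number of positive crossings, and $f$ is the number of regions of the checkerboard colour whose Goeritz matrix is positive definite.

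Compare $M(w)$ with $M(1)$. Since $w$ is pure, the crossings on $A$ have the same signs in both. A letter of $w$ and its reflection have opposite signs, so together they add $1$ to $c_+$. They also add one region each. These two regions have opposite colours, because the colours change across $A$. So the pair adds $1$ to $f$. Hence $\sigma(M(w))=\sigma(M(1))=\pm2m$. $\square$

Put $w_{\rm o}=e_1e_3\cdots e_{2m-1}$ and $w_{\rm e}=e_2e_4\cdots e_{2m}$.

**Lemma 3.3.** Let $w$ be as in lemma 3.2. If $w$ begins with $w_{\rm o}w_{\rm e}$, then $M(w)$ becomes reduced and prime after the removal of $m$ kinks. If $w$ begins with $w_{\rm e}$, then $J(w)$ is reduced and prime.

**Proof.** Call a connected graph *nonseparable* if it has at least two edges, no loop and no cut vertex. This property is preserved by planar duality. A connected diagram whose checkerboard graphs are nonseparable is reduced and prime.

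Let column $i$ be the strip between positions $i$ and $i+1$, with columns $0$ and $k$ on the outside. Let $U_i$ and $L_i$ be the regions directly above and below the segment of $A$ in column $i$.

Inserting $e_i$ directly above $A$ subdivides $U_i$, and adds an edge from $U_{i-1}$ to $U_{i+1}$ to one checkerboard graph. If $U_{i-1}\ne U_{i+1}$, this preserves nonseparability. The same holds below $A$. Consequently the following condition survives any insertion of letters next to $A$:

$(*)$ The checkerboard graphs are nonseparable, the regions $U_0,\dots,U_k$ are distinct, and the regions $L_0,\dots,L_k$ are distinct.

So it suffices to verify $(*)$ for the initial words. The intermediate diagrams may represent links, which does no harm.

In $M(w)$ the reflections of the letters of the initial $w_{\rm o}$ are $m$ kinks, and we remove them. Now start from the torus knot diagram $M(1)$, whose graphs are nonseparable. In it $U_0,U_2,\dots,U_{2m}$ are distinct, and so are $L_1,L_3,\dots,L_k$. We may therefore insert $w_{\rm o}$ above $A$ and $w_{\rm e}^{-1}$ below $A$. This makes $U_1,U_3,\dots,U_{2m-1}$ and $L_2,L_4,\dots,L_{2m}$ into new triangular regions, so $(*)$ holds. All remaining letters can then be inserted.

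For $J(w_{\rm e})$, colour $U_1,U_3,\dots,U_k$ and $L_0,L_2,\dots,L_{2m}$ black. The smoothings in $X^0$ merge only white regions. The crossings of the tangle contribute to the black graph

- the path $U_1,U_3,\dots,U_k$,
- the edge $U_1L_0$, and
- the paths $U_{2i+1},L_{2i},L_0$ for $1\le i\le m$.

These form a subdivided fan, which is nonseparable. It replaces the edge of the black graph of $J$ joining the distinct regions $U_k$ and $L_0$. The black graph of $J$ is nonseparable or a single edge, so the result is nonseparable.

Finally, $U_1,\dots,U_{2m}$ are distinct regions interior to the tangle, and $U_0,U_k$ have different colours. The same holds for the $L_i$. This gives $(*)$. $\square$

**Proposition 3.1.** Let $n\ge2$ and $\beta\in P_k$. As $w$ runs over the pure alternating words, the $M(w)$ include infinitely many hyperbolic alternating knots $n$-similar to $M(\beta)$. The same holds for the $J(w)$ and $J(\beta)$.

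**Proof.** By proposition 2.1 there are arbitrarily long alternating words $w\equiv\beta$ modulo $\gamma_{n+1}P_k$ which begin as in lemma 3.3. They are pure. Two applications of theorem 2.1 give the $n$-similarity.

Reduced alternating diagrams have minimal crossing number [Ka], so we obtain infinitely many knots. By Menasco [Me], a knot with a reduced prime alternating diagram is prime, and it is hyperbolic unless it is a $(2,q)$-torus knot. The degree two Vassiliev invariant of that torus knot is $(q^2-1)/8$, so at most two of our knots are torus knots. $\square$

## 4. Unknotting numbers, concordance and $n$-similarity

It remains to determine the $n$-similarity classes of the knots $M(\beta)$ and $J(\beta)$. From here on $\beta$ is an arbitrary pure braid.

A double point stands for the positive crossing minus the negative one. The $j$-similarity classes form an abelian group $G_j$ under connected sum, and the map $\nu_j$ sending a knot to its class is a Vassiliev invariant of degree at most $j$ [G, H, S2]. We have $G_1=0$. Put $N_j=\ker(G_j\to G_{j-1})$.

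The value of $\nu_j$ on a knot with $j$ double points depends only on its chord diagram $D$. Denote it by $W_j(D)$. The STU relation extends $W_j$ to diagrams with trivalent vertices, and the antisymmetry and IHX relations hold; see [BN] and [N, §1].

By a *tree of degree $r$* we mean a one-branch tree diagram. It has legs $x_0,\dots,x_r$, and when rooted at $x_0$ it is the tree of the bracket
$$[\dots[[x_1,x_2],x_3],\dots,x_r].$$
The legs are attached in any order to an oriented line, which is closed to a circle when $W_r$ is applied. A tree of degree $1$ is a chord.

**Lemma 4.1** (Ng–Stanford). Every element of $N_j$ is an integer combination of the values $W_j(T)$ on trees $T$ of degree $j$.

**Proof.** If $K$ is $(j-1)$-trivial, then $K$ minus the unknot is an integer combination of knots with $j$ double points. So $\nu_j(K)$ lies in the image of $W_j$. By [NS] (see [N, lemma 1.3]), the group of diagrams of degree $j$ is generated over $\mathbb Z$ by trees and split diagrams. Since $\nu_j$ is additive, $W_j$ vanishes on split diagrams. $\square$

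**Lemma 4.2.** Attach the legs of a tree $T$ of degree $r$ to distinct strands among $k$ arbitrarily oriented vertical strands. Then there is a $p\in P_k$ such that $p-1$ is an integer combination of singular pure braids, with $r$ double points each, whose chord diagrams add up to $\pm T$.

**Proof.** Let $g_i$ be the standard generator of $P_k$ linking the strands of $x_0$ and $x_i$. Up to sign, $g_i-1$ is a singular braid with one double point. Its diagram is a chord $t_i$ between these two strands.

Put $p=[\dots[[g_1,g_2],g_3],\dots,g_r]$ and apply inductively the identity
$$ghg^{-1}h^{-1}-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}.$$
It writes $p-1$ in the required form, with diagrams adding up to $\pm[\dots[[t_1,t_2],t_3],\dots,t_r]$. Up to sign, this is the STU expansion of $T$ along the strand of $x_0$. $\square$

Let $\Phi$ be one of the maps $\beta\mapsto M(\beta)$ and $\beta\mapsto J(\beta)$. Call $x\in G_j$ a *shift* of $\Phi$ if there is a $p\in P_k$ with
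$$\nu_j(\Phi(\beta p))=\nu_j(\Phi(\beta))+x\qquad\text{for all }\beta\in P_k.$$
Taking products and inverses of the braids $p$ shows that the shifts form a subgroup of $G_j$. Shifts allow us to correct one degree at a time:

$(**)$ If $\Phi(\beta)\sim_{j-1}K$ and all elements of $N_j$ are shifts, then $\Phi(\beta p)\sim_jK$ for some $p\in P_k$.

Indeed, $\nu_j(K)-\nu_j(\Phi(\beta))$ lies in $N_j$. We will find shifts from the identity
$$pXp^{-1}-X=\big((p-1)X-X(p-1)\big)p^{-1}.\tag{4}$$

**Proposition 4.1.** For $2\le j\le 2m$, all elements of $N_j$ are shifts of $M$.

**Proof.** Let $T$ be a tree of degree $j-1$. Number its legs $1,\dots,j$ along the line. Add a chord with one end after all the legs and the other end next to leg $l$. Let $T_l$ be the diagram with this end just before leg $l$, minus the diagram with this end just after leg $l$.

On the circle, every tree of degree $j$ is of the form $\pm T_l$. To see this, take two legs adjacent to the same trivalent vertex, cut the circle just after one of them, and apply STU at the other. By lemma 4.1 it thus suffices to show that each $W_j(T_l)$ is a shift.

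Choose $1\le s_1<\dots<s_j\le k$, place leg $l$ of $T$ on strand $s_l$ for each $l$, and take $p$ from lemma 4.2. By (2), the right side of (4) vanishes for $X=X^-$. Hence $M(\beta p)-M(\beta)$ is the closure of
$$\beta\big((p-1)Y-Y(p-1)\big)p^{-1}\beta^{-1},\qquad Y=X^+-X^-.\tag{5}$$

Switch the $m$ even crossings of $A$ one at a time. They all have the same sign, since all even strands point up. So $Y=\pm(Y_1+\dots+Y_m)$, where $Y_i$ has a single double point, between $A$ and strand $2i$. Every term of (5) therefore has $j$ double points. As all braids involved are pure, the chord diagrams of these terms do not depend on $\beta$.

Consider the two contributions of $Y_i$ to (5). If strand $2i$ carries no leg of $T$, they have the same diagram and cancel under $\nu_j$. If it carries leg $l$, their difference is $T_l$, because $A$ is traversed after all the strands and strand $2i$ points up. It follows that
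$$\sum_{l\,:\ s_l\text{ even}}W_j(T_l)\tag{6}$$
is a shift.

Now fix $l$. Since $j+1\le k$, we may take for $\{s_1,\dots,s_j\}$ either of the sets
$$\{1,\dots,j+1\}\setminus\{l\},\qquad\{1,\dots,j+1\}\setminus\{l+1\}.$$
The two choices differ only in $s_l$, which is $l+1$ in the first and $l$ in the second. The two sums (6) therefore differ by $\pm W_j(T_l)$, and so this element is a shift. $\square$

**Proof of theorem 1.1.** We may assume $n=2u$. Take $m=u$. All knots are $1$-similar, so proposition 4.1 and $(**)$, applied for $j=2,\dots,n$, give a $\beta$ with $M(\beta)\sim_nK$. Proposition 3.1 then gives infinitely many hyperbolic alternating knots $K'=M(w)\sim_nK$. By lemmas 3.1 and 3.2 and Murasugi's inequality [Mu],
$$m=|\sigma(K')|/2\le g_s(K')\le u(K')\le m.$$
The $m$ unknotting crossings lie on $A$, so they survive the removal of kinks in lemma 3.3. $\square$

For the second family the shifts come from permuting legs. The last step of the next proof is an integral form of [N, lemma 1.4]; compare also [CT].

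**Proposition 4.2.** Let $m\ge2$. All elements of $2G_2$, and all elements of $N_j$ for $3\le j\le m$, are shifts of $\beta\mapsto J(\beta)$.

**Proof.** Let $T$ be a tree of degree $j$, where $2\le j\le m$. Number its legs $1,\dots,j+1$ along the line, and fix $l\le j$. Place

- leg $i$ on strand $2i-1$ for $i<l$,
- leg $l$ on strand $2l$, and
- leg $i$ on strand $2i-3$ for $i>l$.

Take $p$ from lemma 4.2 and apply (4) with $X=X^0$. It writes $J(\beta p)-J(\beta)$ as a combination of knots with $j$ double points. Up to a common sign, their diagrams add up to the tree attached to the upper half strands, minus the same tree attached to the lower half strands.

By (3), the first of these is $T$. The second is $T$ with legs $l$ and $l+1$ interchanged, since these lie on strands $2l$ and $2l-1$. Adjacent transpositions generate all permutations. Hence, modulo shifts, $W_j(T)$ does not change when the legs of $T$ are permuted.

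Interchanging $x_1$ and $x_2$ changes the sign of $T$, so $2W_j(T)$ is a shift. For $j\ge3$, the three trees obtained by permuting $x_1,x_2,x_3$ cyclically add up to zero by IHX. So $3W_j(T)$ is a shift too, and hence so is $W_j(T)$. Now apply lemma 4.1, noting that $N_2=G_2$. $\square$

**Proof of theorem 1.2.** We may assume $n\ge2$. Take $m=n$. Up to sign there is only one tree of degree $2$, so $G_2$ is cyclic by lemma 4.1. The Arf invariant maps $G_2$ onto $\mathbb Z_2$, and its kernel is therefore $2G_2$.

Since $J(1)$ is concordant to $J$, it has the same Arf invariant as $K$. By proposition 4.2, $\nu_2(K)-\nu_2(J(1))$ is thus a shift, and some $J(\beta)$ is $2$-similar to $K$. Applying $(**)$ for $j=3,\dots,n$, we reach a $\beta$ with $J(\beta)\sim_nK$. Proposition 3.1 and lemma 3.1 finish the proof. $\square$

**Proof of corollary 1.1.** Let $u\ge1$. Theorem 1.1, applied in degree $2$, gives a prime alternating knot $J\sim_2K$ with $|\sigma(J)|=2u$, and a reduced alternating diagram of $J$ which is unknotted by switching $u$ crossings. In particular $\operatorname{Arf}(J)=\operatorname{Arf}(K)$.

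Carry out the construction for theorem 1.2 at any other crossing of this diagram. The resulting knots $K'\sim_nK$ have $|\sigma(K')|=2u$. After the $u$ crossings are switched in $K'$, the proof of lemma 3.1 gives a concordance to the unknot. So the slicing number of $K'$ is at most $u$. It is also at least $g_s(K')\ge|\sigma(K')|/2=u$.

For $u=0$, take $J$ to be the unknot in theorem 1.2. The condition on $K$ is necessary, because the Arf invariant has degree $2$ and vanishes on slice knots. $\square$

## 5. Loose ends

Theorem 1.1 reduces Stoimenow's question, for each $n$, to a finite set of values of $u$ that does not depend on $K$.

**Question 5.1.** Let $1\le u<n/2$. Does every $n$-similarity class contain a prime alternating knot of unknotting number $u$?

For $u=1$ the available knots are very restricted. By McCoy [Mc] they have an unknotting crossing in every alternating diagram, and the resulting diagrams of the unknot were classified by Tsukamoto [T].

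**Remark 5.1.** A bound on $u$ independent of $n$ cannot come from the knots $M(\beta)$ without a strong consequence for Vassiliev theory. Let $v$ be a rational Vassiliev invariant of degree at most $n$, and evaluate it on the closure of $\beta X^+\beta'^{-1}$. This function of $(\beta,\beta')\in P_k\times P_k$ vanishes on the $(n+1)$-st power of the augmentation ideal. So does its restriction $\beta\mapsto v(M(\beta))$ to the diagonal.

Since $P_k$ has $\binom k2$ generators, these restrictions span a space of dimension at most $\sum_{j\le n}\binom k2^j\le k^{2n}$. If one value of $k$ sufficed for all $n$, the dimension of the space of Vassiliev invariants would thus grow at most exponentially in the degree. The best published upper bound we know of is factorial [Z].

**Question 5.2.** Is there a $b$ such that, for every $n$, every knot is $n$-similar to a knot of bridge number at most $b$?
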